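\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\kbar}{\mathchar'26\mkern-9mu k}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Exact Interaction Dependence of the Many-Body Anderson Transition\\ in a Dense Kicked Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Anderson metal-insulator transition of quasi-periodically kicked atoms has been observed in the presence of interactions, but no controlled theory covers both finite repulsion and large atom number. We give one for the dense Lieb-Liniger gas. For $N$ bosons on a ring of $M$ lattice periods, at any repulsion and kick strength, we prove that the energy per particle after $t$ kicks is that of a single rescaled kicked rotor, up to an error $C(Mt)^{13}N^{-1/4}$. At high density the many-body phase boundary is therefore an explicit rescaling of the single-particle one, and the critical exponents do not depend on the interaction.
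\end{abstract}

\maketitle

Interference can stop transport in a disordered medium \cite{anderson}, and in three dimensions it does so through a metal-insulator transition (MIT). The quasi-periodic kicked rotor (QPKR) realizes this transition in momentum space, with $d-1$ modulation frequencies playing the role of extra dimensions \cite{casati}. Without interactions, its phase diagram and its exponent $\nu\approx1.6$ are established by numerics and experiment \cite{chabe,lemarie,lopez}. See Toh \textit{et al.} \cite{seetoh} added interactions in $d=3$. They found that the delocalization onset time diverges at a reduced kick strength, with exponent $1.9(3)$, and they identified the need for a theory beyond mean field. Later experiments have seen many-body dynamical localization in one dimension \cite{guo} and an interaction-enabled transition in a three-dimensional gas \cite{cantillano}.

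Existing theories give different pictures. Mean-field studies replace the insulator by sub-diffusion \cite{cherroret}. At infinite repulsion the gas maps to free fermions and keeps the single-particle transition \cite{vuatelet}. Few-body studies relate $N$ kicked bosons to an Anderson model whose dimension grows with $N$ \cite{olsen}. The work closest to ours is by Rylands \textit{et al.} \cite{rylands}, who described periodic kicks by nonlinear Luttinger liquid theory \cite{rozhkov,imambekov}. They obtained free fermions with a renormalized mass and kick strength, and argued that these localize. The effective model below is theirs. Their derivation discards irrelevant operators without an error estimate and relies on localization for self-consistency, so it does not apply where the gas keeps absorbing energy.

In this work we derive the effective model from the microscopic Hamiltonian, with an error bound that holds in the insulator, in the metal and at the critical point. The bound covers a number of kicks that grows as a power of $N$. It yields an exact relation between the heating curves of the gas and of one rotor, and hence the interaction dependence of the MIT.

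We use units $\hbar=m=2k_L=1$, where $k_L$ is the wavevector of the kicking light. On a ring of length $2\pi M$, the $N$ bosons have the Hamiltonian
\begin{equation}
H=-\frac12\sum_j\partial_{x_j}^2+c\sum_{i<j}\delta(x_i-x_j),
\end{equation}
with dimensionless coupling $\gamma=2\pi Mc/N$. They start in the ground state, of energy $E_0$, and evolve by
\begin{align}
\psi(t)&=e^{-i\kbar H}\,e^{i\kappa_t\sum_j\cos x_j}\,\psi(t-1),\\
\kappa_t&=\frac{K}{\kbar}\Big(1+\varepsilon\prod_{j=2}^{d}\cos\omega_jt\Big).
\end{align}
Here $\kbar$ is the scaled kick period, $K$ the kick strength and $\varepsilon$ the modulation depth. This is the many-body, untrapped version of the model of Ref.~\cite{seetoh}. The absorbed energy per particle is $e(t)=(\langle H\rangle_t-E_0)/N$.

The interaction enters through two equilibrium quantities: the Luttinger parameter $Z^2(\gamma)>1$ and the mass ratio $\mu(\gamma)=m/m^*$. They are defined in Eq.~(\ref{eq:dressed}) and obey $\mu=(1-\gamma\partial_\gamma)Z^{-1}$ \cite{mass}.

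At high density, $e(t)$ depends rapidly on $\kbar$ through the phase that a sound wave accumulates between kicks. We write $\bar e(t)$ for its average over periods in $[\kbar,\kbar+4\pi MZ^2/N]$, at fixed pulse areas $\kappa_t$. This window shrinks to a point as $N/M\to\infty$. The unaveraged result is Eq.~(\ref{eq:sharp}).

We compare the gas with one rotor, averaged over its quasimomentum phase $\beta$:
\begin{align}
u_t&=e^{-i(\beta k+\kbar k^2/2)}\,e^{i\kappa_t\cos x},\qquad k=-i\partial_x,\label{eq:u}\\
e_1(t;\kappa,\kbar)&=\frac12\int_0^{2\pi}\!\frac{d\beta}{2\pi}\sum_{j\in\mathbb Z}j^2\,|\langle j|u_t\cdots u_1|0\rangle|^2 .
\end{align}

\medskip\noindent\textbf{Theorem.} \textit{Let $0<\gamma<\infty$ and $\kbar>0$, and let $\kappa_t$ be any real sequence with $|\kappa_t|\le\kappa_{\max}$. For all $N,M,t\ge1$,}
\begin{equation}
\Big|\bar e(t)-\frac{1}{Z^2}\,e_1(t;Z\kappa,\mu\kbar)\Big|\le C\,\frac{(Mt)^{13}}{N^{1/4}},
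\label{eq:main}
\end{equation}
\textit{where $C$ depends only on $\gamma$, $\kbar$ and $\kappa_{\max}$.}
\medskip

The proof is in the Supplemental Material. It first identifies all low-energy eigenstates, and shows that between them the kick acts as $Z$ times its free-fermion counterpart. These matrix elements nearly exhaust the $f$-sum rule, which leaves little weight for transitions to high energy. The remaining errors are propagated in an energy norm. The coupling and the kicks may be arbitrarily strong, and the ring may grow with $N$.

We now let $N\to\infty$ at fixed $\gamma$ and $M$, and then consider long times. By Eq.~(\ref{eq:main}), the energy of the gas is bounded exactly when that of the rescaled rotor is. If the rotor has its transition at $K_c^{(1)}(\kbar,\varepsilon)$, the many-body phase boundary is
\begin{equation}
K_c(\gamma;\kbar,\varepsilon)=\frac{K_c^{(1)}(\mu\kbar,\varepsilon)}{\mu Z}.
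\label{eq:boundary}
\end{equation}
In the simplest self-consistent theory $K_c^{(1)}$ is proportional to $\kbar$ \cite{lopez}. Where that approximation holds, interactions divide the threshold by $Z$, so the insulator is smaller at every finite $\gamma$ than in the Tonks limit.

The growth laws transfer in the same way. In $d=3$ the rotor has $e_1\propto t^{2/3}$ at criticality, and $e_1\simeq Dt$ with $D\propto(K-K_c)^\nu$ in the metal \cite{lemarie}. The dense gas has the same laws and the same $\nu$ at every $\gamma$. Its effective dimension is $d$, with no contribution from the particle number.

The theorem also determines the onset time $n_p^*$, the first $t$ at which $\bar e(t)\ge E^*$. Suppose that the rescaled rotor stays strictly below $Z^2E^*$ until it exceeds this value at kick $n_1$. Then $n_p^*=n_1$ for all large $N$. For thresholds in the diffusive regime this gives $n_p^*\simeq Z^2E^*/D\propto(K-K_c)^{-\nu}$. If instead $\sup_te_1<Z^2E^*$, then
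\begin{equation}
n_p^*\ge C'N^{1/52}/M
\end{equation}
for some $C'>0$. On the insulating side, the onset time thus diverges at least as a power of the atom number.

Two further consequences need no input about the single-particle transition. First, interactions move the quantum resonances. Whenever $\mu(\gamma)\kbar\in2\pi\mathbb Z$,
\begin{equation}
\lim_{N\to\infty}\bar e(t)=\frac14\sum_{n=1}^t\kappa_n^2 .
\label{eq:resonance}
\end{equation}
This is exact normal diffusion for every $K>0$ and every $d$. Since $\mu$ passes continuously from $0$ to $1$ as $\gamma$ increases \cite{mass}, such a coupling exists for every $\kbar>2\pi$, including periods at which free atoms are far from resonance.

Second, at weak coupling $\mu\to0$ and $\mu Z\to3/4$ \cite{mass}. The effective rotor becomes classical although $\kbar$ is fixed:
\begin{equation}
\lim_{\gamma\to0}\lim_{N\to\infty}\kbar^2\,\bar e(t)=\frac89\,\big\langle(p_t-p_0)^2\big\rangle_{\rm cl}.
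\label{eq:classical}
\end{equation}
The average is over uniform initial conditions of the modulated standard map with strength $3K/4$. For $\varepsilon=0$, invariant circles of this map bound the energy at small $K$, and numerically the last circle breaks at $3K/4\approx0.9716$ \cite{greene}.

We have shown that the heating of a dense kicked Bose gas reduces to a one-body problem at every finite repulsion. The reduction is proved. The existence of the single-rotor transition and the value of $\nu$ are taken from numerics and experiment, and are not proved here. The theorem does not exclude further heating at fixed $N$ once $t\gg N^{1/52}/M$, and the powers in Eq.~(\ref{eq:main}) are not optimized. The trapped gas of Ref.~\cite{seetoh}, with about 13 atoms per lattice period, is outside the regime treated here, so we do not predict its measured threshold.

A ring trap with a long-wavelength kicking potential could test Eq.~(\ref{eq:boundary}) and the shifted resonances. Controlling the dynamics at fixed density for all times, and including a harmonic trap, remain open.

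\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\begin{center}
{\bf\large Supplemental Material}
\end{center}

\section{Setup and Notation}

We rescale the ring to length $2\pi$ and put $q=M$. Then $c=\gamma N/2\pi$ and $e=(\langle H\rangle-E_0)/(Nq^2)$. A kick is $e^{i\kappa_t\Phi}$, where
\[
\Phi=\tfrac12(\rho_q+\rho_{-q}),\qquad \rho_k=\sum_je^{ikx_j}.
\]
A free step is $e^{-i\tau'H}$ with $\tau'=\kbar'/q^2$, where $\kbar'$ lies in the averaging window. We also put $\tau=\kbar/q^2$.

All constants, including those in $O(\cdot)$, depend only on $\gamma,\kbar,\kappa_{\max}$. Both energies in Eq.~(\ref{eq:main}) are $O(t^2)$, because a kick changes the square root of either by a bounded amount [see Eq.~(\ref{eq:apriori})]. We may therefore assume that $N$ is large and that
\[
q\le\Lambda:=\lfloor N^{1/10}/4\rfloor .
\]

\medskip\noindent{\it Bethe states.---} Let $\Gamma(u)=c/[\pi(u^2+c^2)]$ and $\Theta(u)=\int_0^u\Gamma$. An orthonormal eigenbasis $|I\rangle$ of $H$ is labeled by the sets $I_1<\dots<I_N$ in $\mathbb Z+(N+1)/2$ \cite{ll,dorlas,kbi}. The real roots $\lambda_j$ solve
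\begin{equation}
y_I(\lambda_j)=I_j,\qquad y_I(u)=u+\sum_k\Theta(u-\lambda_k).
\end{equation}
The energy is $E_I=\frac12\sum_j\lambda_j^2$ and the momentum is $P=\sum_jI_j$. The ground state has $I_j^0=j-(N+1)/2$. Every state satisfies $1\le y_I'\le1+2/\gamma$ and $|y_I''|\le C/N$.

The map $\lambda\mapsto I$ is the gradient of a uniformly convex function, so it can be inverted for all real $I$. Its Jacobian is
\[
G_{jk}=y_I'(\lambda_j)\delta_{jk}-\Gamma(\lambda_j-\lambda_k).
\]
This is the identity plus a graph Laplacian with nonnegative weights, and so is any average of such matrices. Hence $G\ge1$, and the inverse of any such average is a contraction in $\ell^\infty$ and in $\ell^1$.

\medskip\noindent{\it Dressed functions.---} Define $z$, $p$ and $Q$ by
\[
z(u)=1+\int_{-Q}^Q\Gamma(u-w)z(w)\,dw,\qquad
p(u)=u+\int_{-Q}^Q\Gamma(u-w)p(w)\,dw,\qquad
\int_{-Q}^Qz=N,
\]
and set
\begin{equation}
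Y(u)=\int_0^uz,\qquad W=\frac pz,\qquad Z=z(Q),\qquad v=W(Q),\qquad \mu=\frac{W'(Q)}{Z}.
\label{eq:dressed}
\end{equation}
The functions $z(Nu)$ and $p(Nu)/N$ are smooth and depend only on $\gamma$. So do $Z$, $\mu$ and $Q/N\le1/2$. For $|u|\le N$ we thus have $z^{(k)}=O(N^{-k})$ and $W^{(k)}=O(N^{1-k})$.

Differentiating the equation for $z$ gives $z'-\Gamma*z'=-Z[\Gamma(u-Q)-\Gamma(u+Q)]$, with the convolution taken over $[-Q,Q]$. Integrating against $p$ gives $2QZ-N=-2Z[p(Q)-Q]$. This is the standard identity
\begin{equation}
2vZ^2=N.
\label{eq:galilei}
\end{equation}

\medskip\noindent{\it Chiral fermions.---} Let $\cF$ have an orthonormal basis labeled by pairs of partitions $(\sigma^+,\sigma^-)$. Each partition describes a Fermi sea with occupied orbitals $s=\sigma_i^\pm-i+\frac12$. Define the diagonal operators
\[
\cL=|\sigma^+|+|\sigma^-|,\qquad
\cQ=\frac12\sum_{\pm}\sum_i\Big[(\sigma_i^\pm-i+\tfrac12)^2-(\tfrac12-i)^2\Big],
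\]
which obey $|\cQ|\le\cL^2$. We call $\cL$ the level.

A basis vector of level less than $N/2$ is identified with the Bethe state obtained from $I^0$ by raising $I_{N+1-i}$ by $\sigma_i^+$ and lowering $I_i$ by $\sigma_i^-$. Its level equals $\|I-I^0\|_1$. We write $\Pi_m$ for the projection on levels $\le m$.

In each sea, let $A_\pm^\dagger=\sum_sc^\dagger_{s+q}c_s$, which raises the level by $q$. The standard bosonization relations give $[A_\pm,A_\pm^\dagger]=q$ and $A_\pm^\dagger A_\pm\le\cL$, and operators from different seas commute. The free-fermion density modes are
\[
b_q=A_+^\dagger+A_-,\qquad b_{-q}=b_q^\dagger .
\]

\section{Low-Energy Spectrum}

The estimates in this section are a quantitative form of the Euler--Maclaurin method for Bethe equations \cite{woynarovich}.

\medskip\noindent\textbf{Lemma 1.} {\it Let $1\le m\le N^{1/4}$. Every state of level at most $m$ satisfies, for real $u$,}
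\begin{equation}
y_I(u)=Y(u)+O(m/N),\qquad y_I'(u)=z(u)+O(m/N^2),\qquad
E_I-E_0=v\cL+\mu\cQ+O(m^3/N).
\label{eq:spectrum}
\end{equation}

\noindent{\it Proof.---} Allow any real $I$ with $\|I-I^0\|_1\le m$, and put $\hat\lambda_j=Y^{-1}(I_j)$. Suppose that $|g'|\le A$ and $|g''|\le A/N$ on $[-N,N]$. The midpoint rule for $g\circ Y^{-1}$ gives
\begin{equation}
\sum_kg(\hat\lambda_k)=\int_{-Q}^Qg\,z+O(Am).
\label{eq:quad}
\end{equation}
With $g=\Theta(u-\cdot)$ we have $A=O(1/N)$, so $\hat\lambda$ solves the Bethe equations up to $O(m/N)$. The $\ell^\infty$ contraction then gives $\lambda_j=\hat\lambda_j+O(m/N)$. Consequently Eq.~(\ref{eq:quad}) also holds for the true roots. The choices $g=\Theta(u-\cdot)$ and $g=\Gamma(u-\cdot)$ prove the first two claims.

Next take $g=\Gamma(\lambda_j-\cdot)[W(\lambda_j)-W(\cdot)]$, again with $A=O(1/N)$. The equations for $z$ and $p$ give
\[
\sum_kG_{jk}W(\lambda_k)=W(\lambda_j)z(\lambda_j)-(\Gamma*p)(\lambda_j)+O(m/N)=\lambda_j+O(m/N).
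\]
Therefore $\partial E/\partial I_j=(G^{-1}\lambda)_j=W(Y^{-1}(I_j))+O(m/N)$. The function $W\circ Y^{-1}$ is odd, and it equals $v+\mu s+O(s^2/N)$ at $N/2+s$. Integrating along the segment from $I^0$ to $I$ proves the last claim. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.} {\it Let $m$ be an integer with $1\le m\le N^{1/10}$. Every Bethe state with $|P|\le N/2$ and $E_I-E_0\le vm$ lies in the range of $\Pi_m$.}

\medskip\noindent{\it Proof.---} Let $\cE(u)=\int_Q^up$. This function is even and vanishes at $\pm Q$. It solves $\cE=u^2/2-h_0+\Gamma*\cE$ for some constant $h_0$.

Since $p$ is odd and $\Gamma(u-w)\ge\Gamma(u+w)$ for $u,w\ge0$, the Neumann series gives $p(u)\ge u$ for $u\ge0$. Thus $\cE$ is negative inside $(-Q,Q)$, positive outside, and
\begin{equation}
|\cE(u)|\ge\tfrac12Q\,\big||u|-Q\big|.
\label{eq:coercive}
\end{equation}
Summing the equation for $\cE$ over the roots of an arbitrary state gives the exact identity
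\[
E_I-h_0N-\int_{-Q}^Q\cE=\sum_j\cE(\lambda_j)-\int f(s)\,ds,\qquad f(s)=\min\{\cE(y_I^{-1}(s)),0\}.
\]
The general bounds on $y_I'$ and $y_I''$ show that $f'$ has total variation $O(N)$. So the integral of $f$ equals its sum over the lattice $\mathbb Z+(N+1)/2$, up to $O(N)$.

Let $B$ be the set of lattice points in $[y_I(-Q),y_I(Q)]$. For the ground state, $B=I^0$ by Lemma 1. Subtracting the identity for the ground state, we obtain
\[
E_I-E_0=\sum_{s\in I\triangle B}|\cE(y_I^{-1}(s))|+O(N).
\]
If the left side is at most $vm$, Eq.~(\ref{eq:coercive}) places every point of $I\triangle B$ within $O(m)$ of an end of $B$. Hence the nondecreasing sequence $I_j-I_j^0$ equals a fixed integer $n_0$, except at $O(m)$ indices at either end, where it differs from $n_0$ by $O(m)$.

It follows that $P=Nn_0+O(m^2)$, which forces $n_0=0$. The state therefore has a level $\ell=O(m^2)$. Lemma 1 now gives $v\ell\le vm+O(m^4)$. Since $v\propto N$, we conclude that $\ell\le m$. \hfill$\square$

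\section{Action of the Density Operator}

\noindent{\it Overlap formula.---} We use Slavnov's scalar product formula and the Gaudin--Korepin norm formula \cite{slavnov,kbi}. On $0<x_1<\dots<x_N<2\pi$, let
\[
\Psi_\lambda=\sum_{\varpi\in S_N}{\rm sgn}\,\varpi\prod_{j<k}(\lambda_{\varpi k}-\lambda_{\varpi j}-ic)\,e^{i\sum_j\lambda_{\varpi j}x_j}.
\]
We take $|I\rangle$ to be a positive multiple of $\Psi_\lambda$. If $\lambda$ are the roots of $I$ and $\xi$ is any real vector, the formula reads
\[
\langle\Psi_\xi,\Psi_\lambda\rangle=C_{N,c}\prod_{j,k}\Big(1+\frac{iu_{jk}}c\Big)
\det\left[\frac{T(u_{jk})+(-1)^{N-1}e^{-2\pi iy_I(\xi_k)}\,T(-u_{jk})}{2\pi i}\right].
\]
Here $u_{jk}=\xi_k-\lambda_j$, $T(u)=1/u-1/(u-ic)$ and $C_{N,c}>0$. As $\xi\to\lambda$, the determinant tends to $\det G_I$ and the formula gives the norm.

Now let $\xi$ be the roots of a state $J$, and shift all of them by $a$. This multiplies $\Psi_\xi$ by $e^{ia\sum_jx_j}$. Put
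\[
u_{jk}=\xi_k+a-\lambda_j,\qquad \delta_k=y_I(\xi_k+a)-J_k .
\]
Extract a factor $e^{-i\pi\delta_k}$ from column $k$. Because $\sum_k\delta_k=Na+\sum_{j,k}\Theta(u_{jk})$, these factors combine with the phase of the product to give $e^{-i\pi Na}$. The result is
\begin{equation}
\langle J|e^{-ia\sum_j(x_j-\pi)}|I\rangle=\frac{R(a)\det S(a)}{\sqrt{\det G_I\det G_J}},\qquad
S_{jk}=\Gamma(u_{jk})\Big[\frac{c\sin\pi\delta_k}{u_{jk}}-\cos\pi\delta_k\Big],
\label{eq:overlap}
\end{equation}
where, with $\phi(u)=\frac12\ln(1+u^2/c^2)$,
\[
\ln R=\sum_{j,k}\big[\phi(u_{jk})-\tfrac12\phi(\lambda_k-\lambda_j)-\tfrac12\phi(\xi_k-\xi_j)\big].
\]
We have $x-\pi=i\sum_{k\ne0}e^{ikx}/k$ on $(0,2\pi)$. So if $k=P_J-P_I\neq0$, the derivative of Eq.~(\ref{eq:overlap}) at $a=0$ is $\langle J|\rho_k|I\rangle/k$.

That small-momentum density form factors reduce to the dressed charge is known from thermodynamic-limit calculations \cite{denardis}. We need a version in operator norm, with signs and an error bound.

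\medskip\noindent\textbf{Lemma 3.} {\it For $q\le m\le N^{1/10}$,}
\[
\|\Pi_m(\rho_{\pm q}-Zb_{\pm q})\Pi_m\|\le Cm^3N^{-1/2}.
\]

\noindent{\it Proof.---} Let $I,J$ have levels at most $m$, with $P_J-P_I=\pm q$. Put $\eta=m/N$ and $r=|I\setminus J|$, so that $1\le r\le2m$. Move the $r$ rows labeled by $I\setminus J$ and the $r$ columns labeled by $J\setminus I$ to the end of $S$. For $r=1$ the sign of this reordering is the matrix element $\langle J|b_{\pm q}|I\rangle$. For $r\ge2$ that matrix element vanishes.

Let $a$ be complex, with $|a|\le N^{-1/2}$. By Lemma 1,
\[
\delta_k=a\,z(\xi_k)+O(\eta),\qquad u_{jk}=(J_k-I_j+\delta_k)/\bar y'_{jk},
\]
where $\bar y'_{jk}$ is the mean of $y_I'$ between $\lambda_j$ and $\xi_k+a$. Write $\delta=\eta+|a|$.

\smallskip{\it (i) The common block.} The block of $S$ labeled by $I\cap J$ is $G^\circ+X(a)$, where $G^\circ\ge1$ is the corresponding principal submatrix of $G_I$. Expanding Eq.~(\ref{eq:overlap}) gives
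\[
|X_{jj}|\le C\delta^2,\qquad |X_{jk}|\le\frac{C\delta}{|I_j-I_k|}\quad(j\ne k).
\]
Thus $\|X\|\le C\delta\ln N$, and $\|(G^\circ+X)^{-1}\|\le2$ throughout the disc.

At $a=0$, the Hilbert--Schmidt norm of $X$ is $O(m/\sqrt N)$. The matrix $\Gamma(\lambda_j-\lambda_k)$ has Hilbert--Schmidt norm $O(1)$, and therefore so does $(G^\circ)^{-1}-{\rm diag}(1/y_I')$. Hence ${\rm tr}[(G^\circ)^{-1}X]=O(N\eta^2+m/\sqrt N)$. For a matrix $F$ with small trace and small Hilbert--Schmidt norm, $|\det(1+F)-1|\le C(|{\rm tr}F|+\|F\|_{\rm HS}^2)$. We obtain
\begin{equation}
\det(G^\circ+X(0))=\det G^\circ\,[1+O(m/\sqrt N)].
\label{eq:block}
\end{equation}

\smallskip{\it (ii) The remaining block.} Let $\Sigma(a)$ be the $r\times r$ Schur complement of the common block. An entry of $S$ with $I_j\ne J_k$ is $O(1/N+\delta/|J_k-I_j|)$. So each of the last $r$ rows and columns, restricted to $I\cap J$, has $\ell^2$ norm $O(N^{-1/2})$. Consequently $\Sigma_{jk}=S_{jk}+O(1/N)$.

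The roots labeling $\Sigma$ lie within $O(m)$ of $\pm Q$, where $z=Z+O(\eta)$. Throughout the disc, therefore,
\[
\Sigma_{jk}(a)=a\,g_{jk}+O(\eta),\qquad g_{jk}=\frac{\pi c\,\Gamma(\xi_k-\lambda_j)\,Z}{\xi_k-\lambda_j}=O(1).
\]
Cauchy's estimate gives $\Sigma'_{jk}(0)=g_{jk}+O(m/\sqrt N)$, while $\Sigma_{jk}(0)=O(\eta)$. For $r=1$ the two labels differ by $\pm q$, and $g=\pm(Z^2/q)[1+O(\eta)]$.

\smallskip{\it (iii) Normalization.} The Schur complement of $G^\circ$ in $G_I$ is at least $1$. For $r=1$ it equals $Z+O(\eta)$. The same holds for $G_J$.

The common blocks of $G_I$ and $G_J$ differ by $O(\eta/N)$ on the diagonal and by $O(\eta/N^2)$ off it. Their difference has trace norm $O(\eta)$, so their determinants agree up to a factor $1+O(\eta)$.

Finally, $\ln R(0)$ is a sum of mixed second differences of $\phi$. The $\ell^1$ contraction gives $\|\xi-\lambda\|_1\le2m$. Hence $|\ln R(0)|\le\|\phi''\|_\infty\|\xi-\lambda\|_1^2=O(\eta^2)$.

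\smallskip{\it (iv) Conclusion.} Orthogonality of $I$ and $J$ gives $\det\Sigma(0)=0$. In the derivative of Eq.~(\ref{eq:overlap}), only $\det\Sigma$ is therefore differentiated. Using Eq.~(\ref{eq:block}) and $r\cdot r!\le(2m)^r$, we find
\[
|\langle J|\rho_{\pm q}-Zb_{\pm q}|I\rangle|\le
\begin{cases}Cm^2N^{-1/2},&r=1,\\ m\,(Cm)^r\eta^{r-1},&r\ge2.\end{cases}
\]
All changed labels lie among the $4m$ sites nearest the Fermi points. For fixed $I$, there are thus at most $4m$ states $J$ with $r=1$, and at most $(4m)^{2r}$ for any $r$. The same is true with $I$ and $J$ exchanged. The row and column sums are then $O(m^3N^{-1/2}+m^8/N)=O(m^3N^{-1/2})$, and the Schur test finishes the proof. \hfill$\square$

\medskip\noindent{\it Transitions to high energy.---} Define the energy norm
\[
\|\chi\|_*^2=\|\chi\|^2+\langle\chi,(H-E_0)\chi\rangle/N .
\]

\noindent\textbf{Lemma 4.} {\it If $\varphi$ is a unit vector of level $\ell\le\Lambda$, then}
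\[
\|(\rho_{\pm q}-Zb_{\pm q})\varphi\|_*\le C(\ell+q)^{9/4}N^{-1/4}.
\]

\noindent{\it Proof.---} Put $m=2(\ell+q)\le N^{1/10}$ and $h=H-E_0-v\ell$. By Lemma 1, $h=v(\cL-\ell)+O(m^2)$ on the range of $\Pi_m$. Let $\chi_\pm=(1-\Pi_m)\rho_{\pm q}\varphi$, and let $\Delta$ be the supremum of $\|\chi_\pm\|$ over both signs and all unit vectors of level $\ell$.

The $f$-sum rule $[\rho_{-q},[H,\rho_q]]=Nq^2$ reads
\begin{equation}
\sum_\pm\langle\rho_{\pm q}\varphi,h\rho_{\pm q}\varphi\rangle=Nq^2+2\,{\rm Re}\langle\rho_q\varphi,\rho_qh\varphi\rangle .
\label{eq:fsum}
\end{equation}
The vector $h\varphi$ has level $\ell$ and norm $O(m^2)$. Also $\|b_{\pm q}\varphi\|^2\le Cm$. By Lemma 3, the last term in Eq.~(\ref{eq:fsum}) is therefore $O(m^2(m+\Delta^2))$.

On the left side, the range of $\Pi_m$ contributes, again by Lemma 3,
\[
Z^2vq\sum_\pm\big(\|A_\pm^\dagger\varphi\|^2-\|A_\pm\varphi\|^2\big)+O(m^{9/2}\sqrt N)=2Z^2vq^2+O(m^{9/2}\sqrt N).
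\]
By Eq.~(\ref{eq:galilei}) the leading term cancels $Nq^2$. What remains is
\[
\sum_\pm\langle\chi_\pm,h\chi_\pm\rangle\le Cm^{9/2}\sqrt N+Cm^2\Delta^2 .
\]
The vectors $\chi_\pm$ contain only momenta $|P|\le m$. By Lemma 2 they contain only energies $E-E_0>vm\ge2v\ell$. Hence $\langle\chi_\pm,h\chi_\pm\rangle\ge C^{-1}N\|\chi_\pm\|_*^2$.

Taking the supremum over $\varphi$ absorbs the term $m^2\Delta^2$, and leaves $\|\chi_\pm\|_*^2\le Cm^{9/2}N^{-1/2}$. The error inside the range of $\Pi_m$ has squared energy norm $O(m^7/N)$ by Lemma 3, which is smaller. \hfill$\square$

\section{Proof of the Theorem}

\noindent{\it One-step errors.---} Let $\cI$ map $\cF$ to the bosonic Hilbert space by our identification on levels $\le\Lambda$, and by zero on higher levels. Put $\cL_q=\cL+q^2$ and $\mathcal B=Z(b_q+b_{-q})/2$.

Consider $(\Phi\cI-\cI\mathcal B)\varphi$ for a unit vector $\varphi$ of level $\ell$. If $\ell+q\le\Lambda$, Lemma 4 bounds its energy norm. If $\ell+q>\Lambda$, Lemma 4 and the bounds on $A_\pm$ show that this norm is at most $C(\ell+q)\le C(\ell+q)^{7/2}N^{-1/4}$. Summing over levels with the Cauchy--Schwarz inequality gives, for general $\varphi$,
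\begin{equation}
\|(\Phi\cI-\cI\mathcal B)\varphi\|_*\le CN^{-1/4}\|\cL_q^5\varphi\|.
\label{eq:kickerr}
\end{equation}
For the free step, Lemma 1 and $|\tau'-\tau|\le C/N$ give
\begin{equation}
\big\|\big(e^{-i\tau'(H-E_0)}\cI-\cI e^{-i(\tau'v\cL+\tau\mu\cQ)}\big)\varphi\big\|_*\le CN^{-1}\|\cL_q^5\varphi\|.
\label{eq:freeerr}
\end{equation}

\medskip\noindent{\it Growth bounds.---} Let $\varphi(0)$ be the vacuum of $\cF$, and define
\[
\varphi(t)=e^{-i(\tau'v\cL+\tau\mu\cQ)}e^{i\kappa_t\mathcal B}\varphi(t-1).
\]
The operator $\mathcal B$ changes $\cL$ by $\pm q$, with amplitude $O(\cL_q^{1/2})$. Along the flow $e^{is\mathcal B}$ we therefore have
\[
|\partial_s\langle\cL_q^{10}\rangle|\le Cq\langle\cL_q^{19/2}\rangle\le Cq\langle\cL_q^{10}\rangle^{19/20}.
\]
Free steps conserve $\cL$. So at every stage of the first $t$ kicks,
\begin{equation}
\|\cL_q^5\varphi\|\le C(qt)^{10}.
\label{eq:moments}
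\end{equation}

For the gas, write $\chi=f\Omega$, where $\Omega$ is the positive ground state. Then $\langle\chi,(H-E_0)\chi\rangle=\frac12\int|\nabla f|^2\Omega^2$. Since $|\nabla\Phi|^2\le Nq^2$,
\begin{equation}
\|e^{is\Phi}\chi\|_*\le\|\chi\|_*+|s|\,q\,\|\chi\|.
\label{eq:apriori}
\end{equation}
Any portion of the exact evolution over $t$ kicks thus has norm at most $Cqt$ with respect to $\|\cdot\|_*$.

\medskip\noindent{\it Convergence of the state and the energy.---} Duhamel's formula expresses the difference of the two evolutions through $O(t)$ errors of the types (\ref{eq:kickerr}) and (\ref{eq:freeerr}). Each is then propagated by the exact dynamics. Equations (\ref{eq:moments}) and (\ref{eq:apriori}) give
\begin{equation}
\|e^{i\tau'E_0t}\psi(t)-\cI\varphi(t)\|_*\le C(qt)^{12}N^{-1/4}.
\end{equation}
Both vectors have energy norm $O(qt)$, so their squared energy norms differ by $O((qt)^{13}N^{-1/4})$. By Lemma 1 and Eq.~(\ref{eq:moments}),
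\[
\|\cI\varphi\|_*^2=1+\frac vN\langle\cL\rangle+O\big(\langle\cL^2\rangle/N+\Lambda^{-3}\langle\cL^4\rangle\big)
=1+\frac{\langle\cL\rangle}{2Z^2}+O\big((qt)^8N^{-3/10}\big).
\]
Therefore $e(t)=\langle\cL\rangle/(2Z^2M^2)+O((Mt)^{13}N^{-1/4})$.

\medskip\noindent{\it Reduction to one rotor.---} The evolution on $\cF$ is quadratic in the fermions, and it is the same in both seas. Label the orbitals by $k=s/M$. The one-body propagator is then $U_t=u_t\cdots u_1$, where $u_t$ is given by Eq.~(\ref{eq:u}) with
\[
\kappa_t\to Z\kappa_t,\qquad \kbar\to\mu\kbar,\qquad \beta=\frac{\kbar'v}{M}=\frac{\kbar'N}{2MZ^2}.
\]
The level of a sea is the sum of $|s|$ over its particles and holes. Hence
\begin{equation}
e(t)=\frac1{Z^2M}\sum_{\substack{k,k'\in(\mathbb Z+\frac12)/M\\ kk'<0}}|k'|\,|\langle k'|U_t|k\rangle|^2+O\big((Mt)^{13}N^{-1/4}\big).
\label{eq:sharp}
\end{equation}

As $\kbar'$ runs over the averaging window, $\beta$ runs uniformly over an interval of length $2\pi$. Shifting the initial momentum by $k$ is equivalent to replacing $\beta$ by $\beta+\mu\kbar k$. So the averaged probability $w_j$ of a jump $k\to k+j$ does not depend on $k$.

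For fixed $j$, the sum of $|k+j|$ over those $k$ with $k(k+j)<0$ equals $Mj^2/2$. The average of the main term in Eq.~(\ref{eq:sharp}) is thus
\[
\frac1{2Z^2}\sum_jj^2w_j=\frac1{Z^2}\,e_1(t;Z\kappa,\mu\kbar).
\]
This proves Eq.~(\ref{eq:main}). \hfill$\square$

\section{Resonant and Weak-Coupling Limits}

\noindent{\it Resonances.---} Let $\mu\kbar=2\pi l$ with $l$ an integer. For integer $k$ we have $e^{-i\pi lk^2}=e^{-i\pi lk}$, so the free step of the rotor is a translation by $\beta'=\beta+\pi l$, as in Ref.~\cite{wimberger}. Up to an overall translation, $U_t$ is multiplication by $\exp[iZ\sum_n\kappa_n\cos(x+n\beta')]$. The resulting energy is $\frac14Z^2|\sum_n\kappa_ne^{in\beta'}|^2$. Averaging over $\beta$ and dividing by $Z^2$ gives Eq.~(\ref{eq:resonance}).

\medskip\noindent{\it Weak coupling.---} Put $h_*=\mu\kbar$. The rescaled rotor quantizes, with Planck constant $h_*$, the map
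\[
p\to p-h_*Z\kappa_n\sin x,\qquad x\to x+p .
\]
The momentum change after $t$ kicks is a finite sum of evolved observables $\sin x$. Averaging over $\beta$ in the state $|0\rangle$ averages a symbol over the torus of $(x,p)$.

As $\gamma\to0$ we have $h_*\to0$ and $h_*Z\to3\kbar/4$. At fixed $t$, Egorov's theorem \cite{zworski} then gives $h_*^2e_1\to\frac12\langle(p_t-p_0)^2\rangle_{\rm cl}$, for the map of strength $3K/4$. Since $\kbar^2Z^{-2}e_1=(\mu Z)^{-2}h_*^2e_1$, Eq.~(\ref{eq:classical}) follows.

\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{casati} G. Casati, I. Guarneri, and D. L. Shepelyansky, Phys. Rev. Lett. \textbf{62}, 345 (1989).
\bibitem{chabe} J. Chab\'e \textit{et al.}, Phys. Rev. Lett. \textbf{101}, 255702 (2008); M. Lopez \textit{et al.}, Phys. Rev. Lett. \textbf{108}, 095701 (2012).
\bibitem{lemarie} G. Lemari\'e \textit{et al.}, Phys. Rev. A \textbf{80}, 043626 (2009); G. Lemari\'e, B. Gr\'emaud, and D. Delande, EPL \textbf{87}, 37007 (2009).
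\bibitem{lopez} M. Lopez \textit{et al.}, New J. Phys. \textbf{15}, 065013 (2013).
\bibitem{seetoh} J. H. See Toh \textit{et al.}, arXiv:2305.14817.
\bibitem{guo} Y. Guo \textit{et al.}, Science \textbf{389}, 716 (2025).
\bibitem{cantillano} C. Cantillano \textit{et al.}, arXiv:2605.22449.
\bibitem{cherroret} N. Cherroret, B. Vermersch, J. C. Garreau, and D. Delande, Phys. Rev. Lett. \textbf{112}, 170603 (2014).
\bibitem{vuatelet} V. Vuatelet and A. Ran\c{c}on, Quantum \textbf{7}, 917 (2023).
\bibitem{olsen} H. Olsen, P. Devillard, G. Aupetit-Diallo, P. Vignolo, and M. Albert, Phys. Rev. Lett. \textbf{135}, 173403 (2025); for quasi-periodic kicks see arXiv:2511.05344.
\bibitem{rylands} C. Rylands, E. B. Rozenbaum, V. Galitski, and R. Konik, Phys. Rev. Lett. \textbf{124}, 155302 (2020).
\bibitem{rozhkov} A. V. Rozhkov, Eur. Phys. J. B \textbf{47}, 193 (2005).
\bibitem{imambekov} A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. \textbf{84}, 1253 (2012).
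\bibitem{mass} Z. Ristivojevic, Phys. Rev. Lett. \textbf{113}, 015301 (2014); K. A. Matveev and M. Pustilnik, Phys. Rev. B \textbf{94}, 115436 (2016).
\bibitem{greene} J. M. Greene, J. Math. Phys. \textbf{20}, 1183 (1979).
\bibitem{ll} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963); C. N. Yang and C. P. Yang, J. Math. Phys. \textbf{10}, 1115 (1969).
\bibitem{dorlas} T. C. Dorlas, Commun. Math. Phys. \textbf{154}, 347 (1993).
\bibitem{kbi} V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, \textit{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993).
\bibitem{woynarovich} F. Woynarovich and H.-P. Eckle, J. Phys. A \textbf{20}, L97 (1987).
\bibitem{slavnov} N. A. Slavnov, Theor. Math. Phys. \textbf{79}, 502 (1989); \textbf{82}, 273 (1990).
\bibitem{denardis} J. De Nardis and M. Panfil, SciPost Phys. \textbf{1}, 015 (2016).
\bibitem{wimberger} S. Wimberger, I. Guarneri, and S. Fishman, Nonlinearity \textbf{16}, 1381 (2003).
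\bibitem{zworski} M. Zworski, \textit{Semiclassical Analysis} (American Mathematical Society, 2012).
\end{thebibliography}

\end{document}
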